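\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\numberwithin{equation}{section}
\DeclareMathOperator{\dist}{dist}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\sB}{{\mathscr B}}
\newcommand{\sS}{{\mathscr S}}
\newcommand{\fK}{{\mathfrak K}}
\newcommand{\eps}{\varepsilon}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{hyp}{Hypothesis}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{Global Bifurcation of Bounded Entire Solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Under aperiodic forcing, bounded entire solutions take over the role of equilibria. Degree theory describes their global branches where the linearization is Fredholm. This confines it to homoclinic solutions and excludes every bifurcation in an almost periodic equation. We determine which linearizations force a global branch to bifurcate in a nonautonomous difference equation, without any decay or Fredholm assumption. Such a branch exists whenever the compactified unstable bundles at the ends of a parameter interval have different fibre homotopy types over the suspended hull. If the types agree and there are enough stable directions, then some nonlinearity prevents it. We deduce an odd multiplicity theorem for Cantor spectra and a corresponding classification for almost periodic differential equations.
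\end{abstract}

\maketitle

\section{Introduction}
For an autonomous difference equation $x_{t+1}=g(x_t,\lambda)$ with $g(0,\lambda)\equiv0$, one knows exactly what the linearization says about branches of fixed points. A crossing of odd multiplicity produces a global branch \cite{Ra}, whereas a crossing of even multiplicity can be neutralized by a suitable nonlinearity \cite{Iz,FP}.

Once the coefficients vary aperiodically in time, the objects that persist and bifurcate are bounded entire solutions \cite{APR}. P\"otzsche and Skiba \cite{PS18} set out to describe their global structure. Their tool, a degree for proper Fredholm maps of index $0$, obliged them to consider only homoclinic solutions and to assume that the limit equations have no nontrivial bounded solutions. Fredholm operators also underlie the bifurcation theorems in \cite{PeS} and their recent successors \cite{PS25,LPS}.

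This framework misses the basic ways of losing hyperbolicity. The linearization is Fredholm precisely when it has exponential dichotomies on both half axes (see \cite[Sect.~2]{PS18}). Along a Fredholm path the ranks of these dichotomies are constant, so two hyperbolic equations on the path have the same Morse index. For recurrent coefficients a dichotomy on a half axis extends to the whole axis, so a Fredholm linearization is even invertible. We therefore ask, for general time dependence: \emph{Which changes of the linearization force a global branch of bounded entire solutions?}

\subsection{Results and structure}
We consider equations
$$
	x_{t+1}=f(\theta^t\omega,x_t,\lambda),\qquad\lambda\in[a,b],
$$
driven by a homeomorphism $\theta$ of a compact metric space $\Theta$, for instance the shift on the hull of a given equation. The trivial solution is assumed to be hyperbolic at $\lambda=a$ and $\lambda=b$. Gluing its unstable spaces by the linearized dynamics gives vector bundles $\hat E_a,\hat E_b$ over the mapping torus of $\theta$. We call them equivalent if their fibrewise one-point compactifications are fibre homotopy equivalent, with $0$ and $\infty$ kept fixed. Our main result, Thm.~\ref{thmmain}, says the following:
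\begin{itemize}
	\item If $\hat E_a$ and $\hat E_b$ are not equivalent, then for every nonlinearity there are branches of bounded entire solutions that grow out of the trivial ones and become arbitrarily large or reach an end of $[a,b]$.
	\item If they are equivalent, then some nonlinearity with the prescribed linear part has no such branch. This holds in every infinite-dimensional Banach space. In $\R^d$ it holds if there are enough stable directions, which can always be achieved by adjoining $d$ stable variables.
\end{itemize}

Thus every change of the Morse index, whether odd or even, causes global bifurcation. If the nonlinearity may depend on time in an arbitrary way and there is a stable direction, nothing else does (Cor.~\ref{cormorse}). For a given forcing there are finer invariants. For quasi-periodic Schr\"odinger equations, odd multiplicity becomes the condition that a difference of gap labels is not divisible by $2$ (Cor.~\ref{corgap}). For an equation in $\R^5$ with three frequencies, bifurcation is forced exactly when a mapping degree is not divisible by $24$ (Example~\ref{ex24}). Thm.~\ref{thmode} treats differential equations.

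Sect.~\ref{sec2} introduces the bundles, and Sect.~\ref{sec3} introduces branches and relates them to isolated invariant sets. Both directions are proved in Sect.~\ref{sec4}. If there is no global branch, a slow passage of the parameter from $a$ to $b$ yields a map between the compactified bundles, and a round trip shows that it has degree $\pm1$. Conversely, from an equivalence we build an explicit deformation between the two linear equations. Applications follow in Sect.~\ref{sec5}, and an appendix contains two facts on sphere bundles.

Several ingredients have precedents. Conley index theory gives global bifurcation of invariant sets in autonomous systems \cite{Wa96,LW18,ZL}. On skew products it gives existence and continuation of bounded solutions \cite{Wa92,Wa93,Pr,Ja} and bifurcation from infinity \cite{LW26}. Thom spaces of unstable bundles and fibrewise indices appear in \cite{Fl,Ba,MRS}, and slowly drifting parameters in \cite{Re}. Our sufficiency proof is in this spirit, although it uses only the Brouwer degree. Fibre homotopy types are familiar in multiparameter bifurcation \cite{Al,Iz}, including that of homoclinic solutions \cite{SW}. There they belong to the index bundle of a Fredholm family over the parameter space, whereas here the parameter is real and the topology comes from the forcing. The deformation in our converse adapts the classical commutativity homotopy for the fixed point index to an elementary shift equivalence (cf.\ \cite{Wi,FR}). To our knowledge, no necessary and sufficient criterion for global bifurcation of bounded entire solutions was available.

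\subsection{Notation}
Throughout, $X$ is a real Banach space with norm $|\cdot|$, and $\R^d$ is Euclidean. For $\phi\in X^\Z$ we write $\|\phi\|:=\sup_t|\phi_t|$ and $(\sS\phi)_t:=\phi_{t+1}$. Pointwise convergence in $X^\Z$ is induced by the metric
$$
	\bar d(\phi,\psi):=\sup_{t\in\Z}\min\{2^{-|t|},|\phi_t-\psi_t|\},
$$
and products carry the maximum metric.

Vector bundles have finite rank and a compact metric base. We write $S(E)$ for the unit sphere bundle of $E$ and $E^+$ for its fibrewise one-point compactification. A continuous fibre preserving map $E^+\to F^+$ is \emph{bipointed} if it sends $0$ to $0$ and $\infty$ to $\infty$ in each fibre. Bundles $E,F$ over the same base are \emph{equivalent}, written $E\sim F$, if their ranks agree at every point and some bipointed map $E^+\to F^+$ over the identity has degree $\pm1$ on every fibre.

\section{Nonautonomous difference equations}\label{sec2}
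Let $\theta$ be a homeomorphism of a compact metric space $\Theta\neq\emptyset$ and $\Lambda:=[a,b]$. We study
\begin{equation}\tag{$\Delta_\lambda$}\label{deq}
	\boxed{x_{t+1}=f(\theta^t\omega,x_t,\lambda)}
\end{equation}
under the following assumptions.
\begin{hyp}
For both ends $c\in\{a,b\}$ one has:
\begin{itemize}
	\item[$(H_0)$] $f:\Theta\times X\times\Lambda\to X$ is continuous, maps bounded sets to relatively compact sets, and $f(\omega,0,\lambda)\equiv0$.
	\item[$(H_1)$] There is a continuous $A_c:\Theta\to L(X)$ with $f(\omega,x,c)=A_c(\omega)x+o(|x|)$ as $x\to0$, uniformly in $\omega$.
	\item[$(H_2)$] $A_c$ has an exponential dichotomy (ED) over $\Theta$.
\end{itemize}
\end{hyp}
To explain $(H_2)$, put $\Phi_c(t,\omega):=A_c(\theta^{t-1}\omega)\cdots A_c(\omega)$. We require a continuous family of projections $Q_c(\omega)$ such that $A_c(\omega)Q_c(\omega)=Q_c(\theta\omega)A_c(\omega)$ and $A_c(\omega)$ maps $E_c(\omega):=Q_c(\omega)X$ isomorphically onto $E_c(\theta\omega)$. Then $\Phi_c(t,\omega)$ is defined on $E_c(\omega)$ for all $t\in\Z$. Moreover, there must be $K\geq1$ and $\alpha\in(0,1)$ with
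$$
	|\Phi_c(t,\omega)[I-Q_c(\omega)]|\leq K\alpha^t,\qquad|\Phi_c(-t,\omega)Q_c(\omega)|\leq K\alpha^t\quad\text{for all }t\geq0,\ \omega\in\Theta.
$$
The Green's function representation gives, for every bounded $\phi$,
\begin{equation}\label{green}
	\|\phi\|\leq K\tfrac{1+\alpha}{1-\alpha}\sup_t|\phi_{t+1}-A_c(\theta^t\omega)\phi_t|.
\end{equation}
By $(H_1)$ we can hence fix $\delta>0$ such that the right-hand sides
\begin{equation}\label{interp}
	(1-s)f(\omega,x,c)+sA_c(\omega)x,\qquad s\in[0,1],\ c\in\{a,b\},
\end{equation}
admit no entire solution with $0<\|\phi\|\leq\delta$. We also use two standard facts \cite{SS,CL}. An ED on $\Z$ extends to the hull with the same constants, and EDs persist under small perturbations with continuously varying projections.

As derivatives of compact maps, the operators $A_c(\omega)$ are compact. Therefore the spaces $E_c(\omega)$ are finite-dimensional and form a vector bundle $E_c$ over $\Theta$, whose rank is the \emph{Morse index}. The \emph{mapping torus} and the \emph{unstable bundle} over it are
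\begin{align*}
	\hat\Theta&:=\bigl(\Theta\times[0,1]\bigr)\big/\bigl((\omega,1)=(\theta\omega,0)\bigr),\\
	\hat E_c&:=\bigl(E_c\times[0,1]\bigr)\big/\bigl((\omega,\xi,1)=(\theta\omega,A_c(\omega)\xi,0)\bigr).
\end{align*}

A \emph{linear family} is a continuous map $(\omega,\lambda)\mapsto A_\lambda(\omega)$ into the compact operators on $X$ which satisfies $(H_2)$. A \emph{perturbation} of $A$ is a map $f$ with $(H_0)$ and $f(\omega,x,\lambda)=A_\lambda(\omega)x+o(|x|)$ uniformly in $(\omega,\lambda)$.

For the converse part of our theorem we need room to separate the two unstable bundles:
\begin{itemize}
	\item[$(R)$] The inclusion $E_b\to\Theta\times X$ is homotopic, through fibrewise linear injections, to an injection $j$ with $E_a(\omega)\cap jE_b(\omega)=\{0\}$ for all $\omega$.
\end{itemize}
\begin{lem}[room]\label{lemroom}
Condition $(R)$ holds in each of the following cases:
\begin{itemize}
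	\item[(a)] $\dim X=\infty$;
	\item[(b)] $X$ and $A$ are replaced by $X\times X$ and $A\oplus0$;
	\item[(c)] $X=\R^d$, $\Theta$ is a finite CW complex, both Morse indices equal $k$, and $d\geq2k+\dim\Theta$.
\end{itemize}
\end{lem}
\begin{proof}
(a): The unit vectors of $E_a$ and $E_b$ form a compact subset of $X$, so finitely many bounded functionals have no common zero on it. Their common kernel is infinite-dimensional and meets all $E_c(\omega)$ trivially. Let $j$ embed $E_b$ into a trivial bundle whose fibre is a finite-dimensional subspace of this kernel. The maps $v\mapsto(1-s)v+sjv$ are then injective.

(b): Use $v\mapsto((1-s)v,sv)$.

(c): We may assume $k\geq1$. The space of linear injections $\R^k\to\R^m$ is $(m-k-1)$-connected. By obstruction theory $E_b$ embeds into $E_a^\perp$, and any two embeddings of $E_b$ into $\Theta\times\R^d$ are homotopic.
\end{proof}

\section{Branches and isolated sets}\label{sec3}
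Let $\sB\subseteq\Theta\times X^\Z\times\Lambda$ consist of all $(\omega,\phi,\lambda)$ for which $\phi$ is a bounded entire solution of \eqref{deq}. By $(H_0)$ the subsets $\sB_r$ defined by $\|\phi\|\leq r$ are compact. In particular, $\sB_0$ is the set of trivial solutions. Put $T(\omega,\phi,\lambda):=(\theta\omega,\sS\phi,\lambda)$. Let $\fK$ be the space of compact sets $C$ with $\sB_0\subseteq C=TC\subseteq\sB$, equipped with the Hausdorff metric. Due to invariance, the \emph{amplitude}
$$
	\|C\|:=\max_{(\omega,\phi,\lambda)\in C}\|\phi\|=\max_{(\omega,\phi,\lambda)\in C}|\phi_0|
$$
is a continuous function on $\fK$.

\begin{defn}\label{defbranch}
A \emph{branch} is a continuous path $(C_s)_{s\in[0,1]}$ in $\fK$ with $C_0=\sB_0$ and $C_s\subseteq C_{s'}$ for $s\leq s'$. We say that \emph{global bifurcation} occurs if one of the following holds:
\begin{itemize}
	\item[(a)] there are branches with arbitrarily large amplitude $\|C_1\|$;
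	\item[(b)] some branch contains a nontrivial solution with $\lambda\in\{a,b\}$.
\end{itemize}
\end{defn}
A branch contains solutions of every norm between $0$ and $\|C_1\|$. Hence global bifurcation implies local bifurcation with respect to the supremum norm. Moreover,
\begin{equation}\label{conn}
	\text{every connected component of $C_1$ meets }\sB_0.
\end{equation}
Otherwise some nonempty open and closed $V\subseteq C_1$ would miss $\sB_0$, and $\{s:C_s\cap V=\emptyset\}$ would be a proper, nonempty, open and closed subset of $[0,1]$.

One can neither dispense with the hull nor ask for connectedness in $\ell^\infty$:
\begin{exam}
Let $\Lambda=[\frac12,2]$. In both equations below the Morse index changes.

(1) The nontrivial solutions $\lambda^t(1+|t|)x_0$ of $x_{t+1}=\lambda\frac{1+|t+1|}{1+|t|}x_t$ are all unbounded. Only the limit equation $x_{t+1}=\lambda x_t$ has a nontrivial branch.

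(2) Consider $z_{t+1}=\lambda e^{i|z_t|^2}z_t/(1+|z_t|^2)$ in $\mathbb C$. Nontrivial bounded entire solutions exist only for $\lambda>1$. As $t\to\infty$, both $|z_t|^2$ and the phase increments tend to $\lambda-1$. So such a solution has distance at least $\sqrt{\lambda-1}$ in $\ell^\infty$ from $0$ and from all bounded solutions for other parameters. Thus the trivial solutions form a whole component of the solution set in $\ell^\infty\times\Lambda$.
\end{exam}

We call $M\in\fK$ an \emph{isolated set} if there is a $\rho\in(0,1)$ such that every $z\in\sB$ with $\sup_t\dist(T^tz,M)\leq\rho$ belongs to $M$.
\begin{lem}[separation]\label{lemsep}
Under $(H_0)$--$(H_2)$, global bifurcation fails if and only if there is an isolated set which contains only trivial solutions for $\lambda\in\{a,b\}$.
\end{lem}
\begin{proof}
If $M$ is isolated and $(C_s)$ is a branch, then $\{s:C_s\subseteq M\}$ is open and closed. So all branches stay in $M$, which proves one implication.

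Conversely, suppose that global bifurcation fails, and let all branches have amplitude less than $r$. The space $\fK':=\{C\in\fK:C\subseteq\sB_{r+1}\}$ is compact. Let $\fK_n$ consist of the sets that can be reached from $\sB_0$ by a finite chain in $\fK'$ with steps shorter than $1/n$. Then $\fK_n$ is closed. It is also stable under finite unions, because taking the union with a fixed set does not increase Hausdorff distances. Hence $\fK_n$ has a largest element $M_n$. These sets decrease and thus converge to $M_\infty:=\bigcap_nM_n$.

Passing to partial unions, we obtain increasing chains $\Gamma_n$ from $\sB_0$ to $M_n$ with steps shorter than $1/n$. As compact subsets of $\fK'$, they have a Hausdorff limit $\Gamma$ along a subsequence. This limit is connected, is totally ordered by inclusion, and has $\sB_0$ and $M_\infty$ as its extreme elements. For a dense sequence $(z_i)$ in $\sB_{r+1}$, the function $C\mapsto\sum_i2^{-i}\dist(z_i,C)$ is continuous and strictly decreasing. It maps $\Gamma$ homeomorphically onto an interval or a point. So $\Gamma$ can be parametrized as a branch ending at $M_\infty$.

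It follows that $\|M_\infty\|<r$ and that $M_\infty$ is trivial at $a$ and $b$. By compactness, for large $n$ we have $\|M_n\|<r$, and all elements of $M_n$ with $\lambda\in\{a,b\}$ satisfy $|\phi_0|\leq\delta$. By invariance and the choice of $\delta$, these elements are trivial. Finally, if the orbit of $z\in\sB$ stays within $\frac1{2n}$ of $M_n$, then the union of its closure with $M_n$ belongs to $\fK_n$. Hence $z\in M_n$, and $M_n$ is isolated.
\end{proof}

Given an isolated set $M$, a sequence $\phi\in X^\Z$ and a parameter sequence $\mu\in\Lambda^\Z$, we define
$$
	D(\omega,\phi,\mu):=\sup_{t\in\Z}\dist\bigl((\theta^t\omega,\sS^t\phi,\mu_t),M\bigr).
$$
This function is lower semicontinuous, and $D(\omega,\phi,\mu)\leq\rho$ implies $\|\phi\|\leq\|M\|+1$.
\begin{lem}[approximate solutions]\label{lemgap}
Let $f$ satisfy $(H_0)$ and let $M$ be isolated with constant $\rho$. There is an $\eps>0$ with the following properties:
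\begin{itemize}
	\item[(a)] If $|\mu_{t+1}-\mu_t|\leq\eps$ and $|\phi_{t+1}-f(\theta^t\omega,\phi_t,\mu_t)|\leq\eps$ for all $t$, then $D(\omega,\phi,\mu)\notin(\frac\rho2,\rho]$.
	\item[(b)] If $\tilde f$ satisfies $(H_0)$ and $|\tilde f-f|\leq\eps$ for $|x|\leq\|M\|+1$, then $\tilde f$ has an isolated set.
\end{itemize}
\end{lem}
\begin{proof}
(a): Otherwise there are counterexamples $(\omega^n,\phi^n,\mu^n)$ for $\eps=1/n$. After shifting them we have $\dist((\omega^n,\phi^n,\mu^n_0),M)>\rho/2$. By $(H_0)$ all $\phi^n_t$ lie within $1/n$ of a fixed compact set. So a subsequence of $(\omega^n,\phi^n,\mu_0^n)$ converges to some $z$, and $z\in\sB$ because $\mu^n_t-\mu^n_0\to0$ for each $t$. The orbit of $z$ stays within $\rho$ of $M$, while $\dist(z,M)\geq\rho/2$. This contradicts isolation.

(b): The solutions for $\tilde f$ with constant parameter and $D\leq\rho$ form a compact invariant set containing $\sB_0$. By (a) they satisfy $D\leq\rho/2$. Hence this set is isolated with constant $\rho/2$.
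\end{proof}

\begin{lem}[prescribed linear part]\label{lemlin}
Let $A$ be a linear family. Suppose $F$ satisfies $(H_0)$, has an isolated set and equals $A_\lambda(\omega)x$ for $\lambda\in\{a,b\}$.
\begin{itemize}
	\item[(a)] Some perturbation $f$ of $A$ is linear for $\lambda\in\{a,b\}$ and has no global bifurcation. If $X=\R^d$, it is smooth in $x$.
	\item[(b)] If $F$ is positively homogeneous in $x$ and has only trivial bounded entire solutions, then one can also make all bounded entire solutions for $f$ smaller than any given $r>0$.
\end{itemize}
\end{lem}
\begin{proof}
Choose a smooth $\beta:\R\to[0,1]$ which is $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$, and put
\begin{equation}\label{cut}
	f^\eta(\omega,x,\lambda):=A_\lambda(\omega)x+\beta(|x|/\eta)\bigl[F(\omega,x,\lambda)-A_\lambda(\omega)x\bigr].
\end{equation}
If $X=\R^d$, we first mollify the bracket in $x$ at scale $\eta$. As $\eta\to0$, one has $f^\eta\to F$ uniformly on bounded sets. So $f^\eta$ has an isolated set for small $\eta$. At the ends $f^\eta$ is linear and hyperbolic, and (a) follows from Lemma~\ref{lemsep}.

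In case (b) we even have $|f^\eta-F|\leq o(1)(1+|x|)$. Apply Lemma~\ref{lemgap}(a) to $F$ with $M=\sB_0$ and $\rho=\frac12$. A sequence of norm $\frac12$ has $D=\frac12$, so its defect exceeds $\eps$. By homogeneity, all bounded $\phi$ satisfy
$$
	2\eps\|\phi\|\leq\sup_t|\phi_{t+1}-F(\theta^t\omega,\phi_t,\lambda)|.
$$
For bounded solutions of $f^\eta$ this gives $2\eps\|\phi\|\leq o(1)(1+\|\phi\|)$.
\end{proof}

\section{Global bifurcation}\label{sec4}
We first show that an isolated set links the two unstable bundles.
\begin{prop}[slow passage]\label{propslow}
Assume $(H_0)$--$(H_2)$. If an isolated set $M$ contains only trivial solutions for $\lambda\in\{a,b\}$, then $\hat E_a\sim\hat E_b$.
\end{prop}
\begin{proof}
(I) \emph{Linear ends.} Extend $f$ to $[a-1,b+1]$ by using \eqref{interp} at the parameters $a-s$ and $b+s$, and add the new trivial solutions to $M$. By compactness and invariance, elements of $M$ with parameter near $a$ or $b$ have norm less than $\delta/2$. So for small $\rho$, a solution with a new parameter whose orbit stays within $\rho$ of the enlarged set has norm at most $\delta$ and is trivial. The enlarged set is therefore isolated. We may thus assume $f(\omega,x,c)=A_c(\omega)x$ for $c\in\{a,b\}$. Fix $\rho,\eps$ as in Lemma~\ref{lemgap} and put $r:=\|M\|+1$.

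(II) \emph{Transition maps.} A \emph{profile} is a sequence $\mu\in\Lambda^\Z$ with $|\mu_{t+1}-\mu_t|\leq\eps$ such that $\mu_t=c$ for $t\leq t_-$ and $\mu_t=c'$ for $t\geq t_+$, where $c,c'\in\{a,b\}$. For $\xi\in E_c(\omega)$, let $\phi^\xi$ be the entire solution of
$$
	x_{t+1}=f(\theta^t\omega,x_t,\mu_t)\quad\text{with}\quad\phi^\xi_t=\Phi_c(t,\omega)\xi\text{ for }t\leq t_-.
$$
The equation is linear for $t\geq t_+$, so there is a unique $g(\xi)\in E_{c'}(\omega)$ with
$$
	Q_{c'}(\theta^t\omega)\phi_t^\xi=\Phi_{c'}(t,\omega)g(\xi)\quad\text{for all }t\geq t_+.
$$
We put $Z:=\{\xi:D(\omega,\phi^\xi,\mu)\leq\rho\}$.

Let $(\omega,\mu)$ vary continuously over a compact space, with $c,c',t_\pm$ fixed. Then $g$ is continuous, and we claim:
\begin{equation}\label{claim}
	Z\text{ is a compact, relatively open subset of }g^{-1}(0)\text{ containing the zero section.}
\end{equation}
Indeed, $Z$ contains the zero section since $\sB_0\subseteq M$, and it is closed by lower semicontinuity. For $\xi\in Z$ one has $\|\phi^\xi\|\leq r$, which bounds $\xi$ and forces $g(\xi)=0$. On $g^{-1}(0)$ the solutions $\phi^\xi$ decay exponentially in both time directions, locally uniformly in all data. The $t$-th term in the supremum defining $D$ is at most $\bar d(\sS^t\phi^\xi,0)$, so $D$ is continuous on $g^{-1}(0)$. By Lemma~\ref{lemgap}(a), $Z$ is also described by $D<\rho$. This proves \eqref{claim}.

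(III) \emph{The map between the bundles.} Choose an integer $N\geq(b-a)/\eps$ and consider the profiles
$$
	\mu^s_t:=a+(b-a)\min\bigl\{1,\max\{0,\tfrac{t-s}N\}\bigr\},\qquad s\in[0,1].
$$
Since $\sS\mu^1=\mu^0$, the shift maps the solution belonging to $(\omega,\xi,1)$ to the one belonging to $(\theta\omega,A_a(\omega)\xi,0)$. This leaves $D$ unchanged and multiplies the value of $g$ by $A_b(\omega)$. Hence $g$ descends to a map $\hat E_a\to\hat E_b$ and $Z$ to a subset of $\hat E_a$ satisfying \eqref{claim}. Lemma~\ref{lemcollapse} yields a bipointed map $G:\hat E_a^+\to\hat E_b^+$ with $G^{-1}(0)=Z$ and $G=g$ on a bounded open set $U\supseteq Z$.

It remains to compare ranks and compute the degree. By continuity it suffices to do so at the points $(\omega,0)$. We fix $\omega$, omit it from $D$, restrict $g,G,Z,U$ to this fibre and write $\mu:=\mu^0$.

(IV) \emph{A round trip.} Let $n\in\N$ satisfy $Kr\alpha^n\leq\eps$. The reversed profile $\mu'_t:=\mu_{2N+2n-t}$ equals $b$ for $t\leq N+2n$ and then descends to $a$. Denote the associated objects by $\psi^\eta,g',Z',G'$, where $\eta\in E_b(\omega)$. The profile $\nu:=\min\{\mu,\mu'\}$ rises from $a$ to $b$, stays there on $[N,N+2n]$ and returns to $a$. Put $m:=N+n$.

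We deform in two stages. First we run through the profiles $a+\sigma(\nu-a)$, with $\sigma$ from $0$ to $1$. Then we keep $\nu$, but multiply the stable component $[I-Q_b(\theta^m\omega)]x_m$ of the state at time $m$ by a factor $\tau$ before iterating further, with $\tau$ from $1$ to $0$. For sequences with $D\leq\rho$ we have $|x_N|\leq r$, so this multiplication creates a defect of at most $Kr\alpha^n\leq\eps$. Hence $D$ avoids $(\frac\rho2,\rho]$ in the second stage as well, and the proof of \eqref{claim} applies to the whole deformation.

At its start the transition map is the identity of $E_a(\omega)$. At its end the sequence belonging to $\xi$ is
$$
	\zeta_t^\xi:=\phi^\xi_t\ \text{ for }t<m,\qquad\zeta^\xi_t:=\psi^{g(\xi)}_t\ \text{ for }t\geq m.
$$
The transition map is then $g'\circ g$, with the set $Z'':=\{\xi:D(\zeta^\xi,\nu)\leq\rho\}$. Applying Lemma~\ref{lemcollapse} to the deformation, we conclude:
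\begin{equation}\label{degone}
	\parbox{0.8\textwidth}{Every bipointed self-map of $E_a(\omega)^+$ which has zero set $Z''$ and equals $g'\circ g$ near $Z''$ has degree $1$.}
\end{equation}

(V) \emph{Decoupling.} We claim that $Z''=G^{-1}(Z')\subseteq U$ for large $n$. Whenever $|\psi^\eta_{N+2n}|\leq r$, the ED gives
\begin{equation}\label{decay}
	|\psi^\eta_t|\leq Kr\alpha^{N+2n-t}\quad\text{for all }t\leq N+2n.
\end{equation}
Since $\eta=\psi^\eta_0$, the sets $Z'$ shrink to $\{0\}$ as $n\to\infty$. Thus $G^{-1}(Z')\subseteq U$ for large $n$.

Suppose that for infinitely many $n$ some $\xi_n$ lies in exactly one of the sets $Z''$ and $G^{-1}(Z')$. Then $|\xi_n|\leq r$ or $\xi_n\in U$, so we may assume $\xi_n\to\xi$. In either case \eqref{decay} applies to $\psi^n:=\psi^{g(\xi_n)}$. Hence $g(\xi)=0$, and $\phi^\xi$ decays in both time directions. Furthermore,
$$
	\|\zeta^{\xi_n}-\phi^\xi-\psi^n\|\to0.
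$$
For $t\leq N$ this follows from $\xi_n\to\xi$ and \eqref{decay}. For $N\leq t<m$ the difference equals
$$
	\Phi_b(t-N,\theta^N\omega)[I-Q_b(\theta^N\omega)](\phi^{\xi_n}_N-\phi^\xi_N),
$$
and for $t\geq m$ it equals $-\phi^\xi_t$.

Now $\psi^n$ tends to $0$ uniformly on $t\leq m+n/2$, and $\phi^\xi$ does so on $t\geq m-n/2$. Coordinates beyond distance $n/2$ contribute at most $2^{-n/2}$ to $\bar d$. Therefore, uniformly in the indicated ranges,
\begin{align*}
	\bar d(\sS^t\zeta^{\xi_n},\sS^t\phi^\xi)+\bar d(\sS^t\psi^n,0)&\to0\quad\text{for }t\leq m,\text{ where }\nu_t=\mu_t,\\
	\bar d(\sS^t\zeta^{\xi_n},\sS^t\psi^n)+\bar d(\sS^t\phi^\xi,0)&\to0\quad\text{for }t\geq m,\text{ where }\nu_t=\mu'_t.
\end{align*}
As $\sB_0\subseteq M$, this implies
$$
	D(\zeta^{\xi_n},\nu)-\max\{D(\phi^\xi,\mu),D(\psi^n,\mu')\}\to0.
$$
None of the three values of $D$ lies in $(\frac\rho2,\rho]$. So for large $n$ we have $\xi_n\in Z''$ if and only if $\xi\in Z$ and $g(\xi_n)\in Z'$. If $\xi\in Z$, then $G(\xi_n)=g(\xi_n)$ for large $n$, and $\xi_n$ lies in both sets or in neither. If $\xi\notin Z$, then $G(\xi)\neq0$, and $\xi_n$ eventually lies in neither. This contradiction proves the claim.

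Consequently \eqref{degone} applies to $G'\circ G$. If $k,k'$ are the ranks of $E_a,E_b$ at $\omega$, then the identity of the reduced homology group $\tilde H_k(S^k)=\Z$ factors through $G_*:\tilde H_k(S^k)\to\tilde H_k(S^{k'})$. Thus $k=k'$ and $\deg G=\pm1$.
\end{proof}

In the opposite direction, an equivalence can be realized by difference equations.
\begin{prop}[deformation]\label{propdef}
Let $A$ be a linear family with $(R)$ and $\hat E_a\sim\hat E_b$. Then there is an $F$ which satisfies $(H_0)$, has an isolated set and equals $A_\lambda(\omega)x$ for $\lambda\in\{a,b\}$. If $S(\hat E_a)$ and $S(\hat E_b)$ are fibre homotopy equivalent, then $F$ can be chosen positively homogeneous and without nontrivial bounded entire solutions.
\end{prop}
\begin{proof}
(I) \emph{Factorization.} Regard $A_c$ as a bipointed self-map of $E_c^+$ covering $\theta$, and write $\simeq$ for bipointed homotopy. An equivalence over $\hat\Theta$ is a homotopy $G_s:E_a^+\to E_b^+$ over $\Theta$ with $G_0A_a=A_bG_1$. So $G:=G_0$ satisfies $GA_a\simeq A_bG$. Let $G'$ be a homotopy inverse of $G$ from Lemma~\ref{lemdold}.

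On either bundle define $e_s(u):=u/(1-s|u|)$ for $s|u|<1$, and $e_s(u):=\infty$ otherwise. This is a bipointed homotopy starting at the identity, with $|e_s(u)|\geq|u|$. Put
$$
	p:=Ge_1:E_a^+\to E_b^+,\qquad q:=A_aG'e_1:E_b^+\to E_a^+.
$$
Then $qp\simeq A_a$ and $pq\simeq GA_aG'\simeq A_b$. Choose homotopies $\kappa_s$ from $A_ae_1$ to $qp$ and $\kappa'_s$ from $pq$ to $A_be_1$ such that
\begin{equation}\label{infty}
	\kappa_s\text{ and }\kappa'_s\text{ send all vectors of norm at least $1$ to }\infty.
\end{equation}
This is possible because the four end maps have this property. Indeed, we first precompose an end map with $e_s$, then follow an arbitrary homotopy precomposed with $e_1$, and finally undo the precomposition.

(II) \emph{A path on $E_a\oplus E_b$.} We concatenate seven families of maps covering $\theta$. In each of them $s$ runs from $0$ to $1$, and $(u,v)$ is sent to
\begin{align*}
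	&(1)\ \ (A_ae_su,\,0), &&(5)\ \ ((1-s)qv,\,pqv),\\
	&(2)\ \ (\kappa_su,\,0), &&(6)\ \ (0,\,\kappa'_sv),\\
	&(3)\ \ (qpu,\,s\,pqpu), &&(7)\ \ (0,\,A_be_{1-s}v).\\
	&(4)\ \ (qw,\,pqw),\quad w:=(1-s)pu+sv,
\end{align*}
Each formula is used only where all maps occurring in it take finite values. At a junction we require this for both adjacent formulas, and there they agree. The result is a continuous map on a set that is open jointly in state and parameter.

We determine its bounded entire orbits. In (1) and (7) they are trivial, because $e_s$ multiplies by scalars $\geq1$ and nonzero vectors in $E_c$ grow under $\Phi_c$. In (2), by \eqref{infty}, they are given by the closed conditions $u_{t+1}=\kappa_su_t$, $|u_t|\leq1$, $v_t=0$. So they form a compact set, jointly in $\omega$ and $s$, and the same holds in (6). In (3), (4) and (5) they are, respectively,
$$
	(u_t,\,s\,pu_t),\qquad(u_t,\,pu_t),\qquad((1-s)u_t,\,pu_t),
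$$
where $(u_t)$ ranges over the compact set of entire orbits of $qp$ that avoid $\infty$. For (4), note that every image point satisfies $v=pu$, whence $w=pu$. For (5), define $u_t:=qv_{t-1}$. These descriptions match at the junctions. Hence the bounded entire orbits of the whole path form a compact set.

(III) \emph{Transfer to $X$.} Every fibrewise linear injection of a vector bundle into a trivial bundle with fibre $X$ has a continuous linear left inverse. Such inverses exist locally by the Hahn--Banach theorem, and they form a convex set, so they can be patched together. By $(R)$, the map $\iota(u,v):=u+jv$ is injective. Let $\pi=(\pi_a,\pi_b)$ be a left inverse. Composing the path from (II) with $\pi$ on the right and $\iota$ on the left gives a path in $X$ from $A_a\pi_a$ to $jA_b\pi_b$. Its bounded entire orbits correspond to the previous ones under $\iota$.

A linear map $j'A_c\pi'$ with $\pi'j'=I$ on $E_c$ has no nontrivial bounded entire orbit. By $(R)$ and the convexity of the set of left inverses, maps of this form connect $A_a\pi_a$ to $A_aQ_a$, and $jA_b\pi_b$ to $A_bQ_b$. The hyperbolic maps $A_c[Q_c+s(I-Q_c)]$ connect $A_cQ_c$ to $A_c$. Parametrizing the complete path by $\Lambda$, we obtain a continuous $F_0$ on an open set $W\subseteq\Theta\times X\times\Lambda$. It equals $A_c$ at the ends, and its bounded entire solutions form a compact set $M\supseteq\sB_0$.

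Choose a continuous cutoff $\gamma$ that equals $1$ near the compact set $\{(\omega,\phi_0,\lambda):(\omega,\phi,\lambda)\in M\}$, and whose support is a bounded closed subset of $W$ on which $F_0$ is bounded. Then $F:=Ax+\gamma\,(F_0-Ax)$ is defined everywhere and has $M$ as an isolated set. It satisfies $(H_0)$, because the linear parts of the path are continuous families of compact operators and the other parts take values in a bundle of finite rank.

(IV) \emph{The homogeneous case.} If the unit sphere bundles are fibre homotopy equivalent, we can take $G$, $G'$ and all homotopies positively homogeneous and zero only at $0$. Replace $e_s$ by multiplication with $1+sC$. For large $C$, the construction in (I) gives $|\kappa_su|\geq2|u|$ and $|\kappa'_sv|\geq2|v|$ in place of \eqref{infty}. Now all maps in (II) are defined everywhere and homogeneous, and all their bounded entire orbits are trivial. We take $F:=F_0$.
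\end{proof}

Together, the two propositions answer the question from the introduction.
\begin{thm}[global bifurcation of bounded entire solutions]\label{thmmain}\
\begin{itemize}
	\item[(a)] If $(H_0)$--$(H_2)$ hold and $\hat E_a\not\sim\hat E_b$, then global bifurcation occurs in \eqref{deq}.
	\item[(b)] Let $A$ be a linear family with $(R)$ and $\hat E_a\sim\hat E_b$. Then some perturbation $f$ of $A$ has no global bifurcation. It is linear for $\lambda\in\{a,b\}$, and smooth in $x$ if $X=\R^d$.
	\item[(c)] If in (b) even $S(\hat E_a)$ and $S(\hat E_b)$ are fibre homotopy equivalent, then for every $r>0$ one can choose $f$ such that all bounded entire solutions, for all $\omega$ and $\lambda$, have norm less than $r$.
\end{itemize}
In particular, under $(R)$ all perturbations of $A$ exhibit global bifurcation if and only if $\hat E_a\not\sim\hat E_b$.
\end{thm}
\begin{rem}\label{remmain}
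(1) Since $E^+\cong S(E\oplus\R)$, part (a) applies as soon as $\hat E_a$ and $\hat E_b$ differ in rank or in stable fibre homotopy type, i.e.\ in $J(\hat\Theta)$. For example, a differing Stiefel--Whitney class suffices. If ranks and $J$-classes agree, then (c) applies after adjoining finitely many variables with linear parts $y_{t+1}=2y_t$ and $z_{t+1}=0$. This stable form of the classification does not depend on the details of Def.~\ref{defbranch}, because (c) controls all bounded solutions.

(2) Let $f$ be defined for all $\lambda\in\R$, with a continuous linear part that has an ED for each $\lambda\notin(a,b)$. The isomorphism class of $\hat E_\lambda$ is constant on either side of $(a,b)$. So if $\hat E_a\not\sim\hat E_b$, part (a) applies on every larger interval, and the nontrivial solutions on branches form an unbounded subset of $\ell^\infty\times\R$.

(3) If $\Theta$ is a point, then $\hat\Theta$ is a circle. The invariants are the Morse index and the sign of the determinant on the unstable space. One recovers the Conley index of a hyperbolic fixed point.
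\end{rem}
\begin{proof}[Proof of Thm.~\ref{thmmain}]
Part (a) follows from Lemma~\ref{lemsep} and Prop.~\ref{propslow}. Parts (b) and (c) follow from Prop.~\ref{propdef} and Lemma~\ref{lemlin}.
\end{proof}

\section{Applications}\label{sec5}
\subsection{Arbitrary time dependence}
Let $A_t:\Lambda\to L(\R^d)$, $t\in\Z$, be uniformly bounded and equicontinuous. Assume that $x_{t+1}=A_t(c)x_t$ has an ED on $\Z$ with Morse index $k_c$ for $c\in\{a,b\}$. We consider all equations
\begin{equation}\label{proc}
	x_{t+1}=f_t(x_t,\lambda),\qquad f_t(x,\lambda)=A_t(\lambda)x+o(|x|)\text{ uniformly in }t,
\end{equation}
for which the $f_t$ are uniformly bounded and equicontinuous on bounded sets. The hull $\Theta$ is the closure of the time translates of $f$ under uniform convergence on compact subsets of $\Z\times\R^d\times\Lambda$. It is compact by the Arzel\`a--Ascoli theorem. With the shift $\theta$, the map $(\omega,x,\lambda)\mapsto\omega_0(x,\lambda)$ satisfies $(H_0)$--$(H_2)$.

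\begin{cor}[Morse index]\label{cormorse}\
\begin{itemize}
	\item[(a)] If $k_a\neq k_b$, then global bifurcation occurs for every equation \eqref{proc}. Moreover, for each $r>0$ a single equation in the hull has a compact connected set of bounded solutions $(\phi,\lambda)\in(\R^d)^\Z\times\Lambda$ which contains $\{0\}\times\Lambda$ and a nontrivial solution with $\|\phi\|\geq r$ or $\lambda\in\{a,b\}$.
	\item[(b)] If $k_a=k_b<d$, then for each $r>0$ there is an equation \eqref{proc}, smooth in $x$ and linear for $\lambda\in\{a,b\}$, such that all bounded entire solutions of all equations in its hull have norm less than $r$.
\end{itemize}
\end{cor}
\begin{proof}
(a): The first claim is Thm.~\ref{thmmain}(a). For the second, let $\pi$ map the Cantor set continuously onto $\Theta$. The sequences $(y_t)_{t\in\Z}$ in the Cantor set with $\pi y_{t+1}=\theta\pi y_t$ form a compact, totally disconnected, shift invariant space $\Theta'$. Pull the equation back along $y\mapsto\pi y_0$. The Morse indices still differ, so global bifurcation occurs over $\Theta'$. Every connected set of solutions lies over one point of $\Theta'$, and \eqref{conn} gives the claim.

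(b): Put $k:=k_a$. We join each end to $2I_k\oplus0$ through equations with uniform EDs. First scale the stable part to zero. What remains has the form $U_{t+1}J_tV_t$, where $U_t$ is an isometry of $\R^k$ onto the unstable space, $V_tU_t=I_k$, and $V_t,J_t,J_t^{-1}$ are bounded. Choosing the orientations of the $U_t$ recursively, we achieve $\det J_t>0$.

Next, move $V_t$ linearly to $U_t^T$ and multiply all $J_t$ by a large constant. Using the polar decomposition and shortest geodesics in $SO(k)$, deform $J_t$ to $2I_k$ through matrices that expand by a factor of at least $2$. Finally, move the $U_t$ to the standard frame along shortest geodesics of the Stiefel manifold, keeping $V_t=U_t^T$. This manifold is connected because $k<d$.

We obtain a bounded equicontinuous path $B_t(\lambda)$ from $A_t(a)$ to $A_t(b)$ with uniform EDs. Define $f$ by \eqref{cut} with $F=B_t(\lambda)x$ and no mollification. Each equation in the hull of $f$ differs by $O(\eta)$ from one in the hull of $B$. By \eqref{green}, its bounded entire solutions have norm $O(\eta)$.
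\end{proof}
Part (a) covers nonautonomous Neimark--Sacker bifurcations and spectral intervals of any length and multiplicity. The Fredholm theorems \cite{PeS,LPS} can yield unbounded branches even for equal Morse indices, by using assumptions on the nonlinear limit equations. Part (b) shows that some such assumption is indispensable.

\subsection{Quasi-periodic equations}
Let $\Theta=\T^n=\R^n/\Z^n$ and $\theta\omega=\omega+\nu$, where $1,\nu_1,\dots,\nu_n$ are rationally independent. Then $\hat\Theta\cong\T^{n+1}$. For continuous $V:\T^n\to\R$ consider
\begin{equation}\label{schr}
	u_{t+1}+u_{t-1}+V(\theta^t\omega)u_t=\lambda u_t+h(\theta^t\omega,u_t,u_{t-1},\lambda),
\end{equation}
where $h$ is continuous and $h(\omega,u,v,\lambda)=o(|u|+|v|)$ uniformly in $\omega$. No variational structure is assumed. Let $\Sigma$ be the spectrum of the Schr\"odinger operator on the left and $\mathcal N$ its integrated density of states. Put $\Gamma:=\Z+\nu_1\Z+\dots+\nu_n\Z$.

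We use Johnson's gap labelling theorem in the following form \cite{Jo,DF}. For $\lambda\notin\Sigma$, the transfer matrices $A_\lambda=\bigl(\begin{smallmatrix}\lambda-V&-1\\1&0\end{smallmatrix}\bigr)$ have an ED with Morse index $1$. Joining $I$ to $A_\lambda(\omega)$ by a quarter turn followed by a shear embeds $\hat E_\lambda$ into $\hat\Theta\times\R^2$, and so defines a map $\ell_\lambda:\hat\Theta\to\R P^1$. The mean winding along the suspension flow is an isomorphism $[\hat\Theta,\R P^1]\to\Gamma$, and with suitable orientation it sends $\ell_\lambda$ to $1-\mathcal N(\lambda)$.

\begin{cor}[odd gap labels]\label{corgap}
Let $a,b\notin\Sigma$. Then $\hat E_a\sim\hat E_b$ if and only if $\mathcal N(b)-\mathcal N(a)\in2\Gamma$. Hence global bifurcation occurs in \eqref{schr} whenever $\mathcal N(b)-\mathcal N(a)\notin2\Gamma$.
\end{cor}
\begin{proof}
An equivalence identifies the orientation covers of two bundles. So line bundles are equivalent exactly when their first Stiefel--Whitney classes agree. As $\hat E_\lambda$ is the pullback of the M\"obius bundle under $\ell_\lambda$, this class is the reduction modulo $2$ of $[\ell_\lambda]\in H^1(\T^{n+1};\Z)\cong\Gamma$.
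\end{proof}

\begin{exam}[almost Mathieu equation]
Let $n=1$, let $\nu$ be Diophantine and $V(\omega)=2\kappa\cos2\pi\omega$ with $\kappa\neq0,\pm1$. Then every element of $\Gamma\cap(0,1)$ labels an open gap \cite{AJ}. Each coset of $2\Gamma$ is dense in $\R$, and the continuous function $\mathcal N$ is nonconstant near each $\lambda_0\in\Sigma$. So every neighborhood of $\lambda_0$ contains $a<b$ to which Cor.~\ref{corgap} applies. Thus, for every $h$, \emph{each point of the Cantor set $\Sigma$ is a bifurcation point}: there are phases $\omega_i$, parameters $\lambda_i\to\lambda_0$ and nontrivial solutions $u^i$ with $\|u^i\|\to0$.
\end{exam}

\begin{exam}[an invariant modulo $24$]\label{ex24}
Let $n=3$ and $X=\mathbb H\times\R=\R^5$, where $\mathbb H$ denotes the quaternions. Let $q:\T^3\to S^3\subset\mathbb H$ have degree $m$, and let $A$ be any linear family with
$$
	A_a(\omega)(x,y)=2(x,y),\qquad A_b(\omega)(x,y)=2(q(\omega)x,y).
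$$
Both ends have the same Morse index and the same dichotomy spectrum. We claim that \emph{all perturbations of $A$ exhibit global bifurcation if and only if $24\nmid m$.}

The bundle $\hat E_a$ is trivial. The bundle $\hat E_b$ is pulled back, under a map $\T^4\to S^4$ of degree $\pm1$, from the bundle clutched by $m$ times a generator of $\pi_3(SO(5))$. We use the classical facts that $J(S^4)=\pi_3^s=\Z/24$ is generated by the image of this generator, and that $\pi_3$ of the space of self-equivalences of $S^4$ is already stable (see \cite{MM}). The top cell of a torus splits off stably, so $J(S^4)\to J(\T^4)$ is injective. For $24\nmid m$ the claim thus follows from Rem.~\ref{remmain}(1).

For $24\mid m$ there is a continuous family of maps $\kappa_\lambda(\omega):S^4\to S^4$ from $I$ to $q(\omega)\oplus1$. The map $F(\omega,z,\lambda):=2|z|\kappa_\lambda(\omega)(z/|z|)$ doubles norms, so Lemma~\ref{lemlin}(b) applies in $\R^5$ itself. Note that for $m\neq0$ no \emph{linear} hyperbolic path joins $A_a$ to $A_b$, since the first Pontryagin class of $\hat E_b$ is $\pm2m$.
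\end{exam}

\subsection{Differential equations}
Let $(y,t)\mapsto y\cdot t$ be a flow on a compact metric space $Y$, and consider
\begin{equation}\label{ode}
	\dot x=h(y\cdot t,x,\lambda)
\end{equation}
in $\R^d$, where $h$ and $D_2h$ are continuous and $h(y,0,\lambda)\equiv0$. Put $B_\lambda:=D_2h(\cdot,0,\lambda)$. Suppose that $B_a,B_b$ have EDs over $Y$, with unstable bundles $U_a,U_b$. Branches are defined as before, using real translations and locally uniform convergence.

We say that the flow has a \emph{circle factor} if there are $\ell>0$ and a continuous $\tau:Y\to\R/\ell\Z$ with $\tau(y\cdot t)=\tau(y)+t$. On the hull of a nonconstant almost periodic function, any nontrivial character provides one.

\begin{lem}[linear paths]\label{lempath}
If $B,B':Y\to L(\R^m)$ have EDs with isomorphic unstable bundles, then $B\oplus(-I_m)$ and $B'\oplus(-I_m)$ are joined by a path of linear systems without nontrivial bounded entire solutions.
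\end{lem}
\begin{proof}
Consider continuous, invertible, symmetric matrix functions $W$ on $Y$ with a continuous derivative $\dot W$ along the flow. The inequality
\begin{equation}\label{lyap}
	\dot W+WC+C^TW>0
\end{equation}
is convex in $C$ and holds for $C=\gamma W^{-1}$ with large $\gamma$. It excludes nontrivial bounded entire solutions of $\dot x=C(y\cdot t)x$. Indeed, along such a solution $x^TWx$ is bounded and has derivative at least $\mathrm{const}\,|x|^2$. So $x\in L^2(\R)$, and the strictly increasing function $x^TWx$ would have limit $0$ at both ends.

If $C$ has an ED with transition matrix $\Phi$ and unstable projection $Q$, then \eqref{lyap} holds for
$$
	x^TW(y)x:=\int_{-\infty}^0|\Phi(t,y)Q(y)x|^2\,dt-\int_0^\infty|\Phi(t,y)[I-Q(y)]x|^2\,dt.
$$
The positive spectral bundle of this $W$ is isomorphic to the unstable bundle. Isomorphic subbundles of $Y\times\R^m$ are homotopic in $Y\times\R^{2m}$. Hence the forms belonging to the two enlarged systems are joined by a path $W_s$ of invertible symmetric matrix functions. After averaging over short orbit segments and interpolating linearly at the ends, we may assume that $\dot W_s$ exists and is continuous. The path $\gamma W_s^{-1}$, completed by line segments at both ends, has the required property.
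\end{proof}

\begin{thm}[differential equations]\label{thmode}\
\begin{itemize}
	\item[(a)] If $U_a\not\sim U_b$, then global bifurcation occurs in \eqref{ode}.
	\item[(b)] If $U_a\sim U_b$ and the flow has a circle factor, then some equation in $\R^{8d}$, smooth in $x$ and with linear part $B_\lambda\oplus(-I_{7d})$, has no global bifurcation.
\end{itemize}
\end{thm}
\begin{proof}
(a): Given $r>0$, cut $h$ off outside the ball of radius $r$. The time-one map of the new equation satisfies $(H_0)$--$(H_2)$ over $\theta y:=y\cdot1$. Its bundles $\hat E_c$ restrict to $U_c$ over $Y\times\{0\}$, so they are not equivalent and Thm.~\ref{thmmain}(a) applies. Taking all real translates turns its branches into branches of the differential equation. Either one of them reaches amplitude $r$, and we stop it there, or one with smaller amplitude contains a nontrivial solution at an end of $\Lambda$. In both cases we obtain a branch of \eqref{ode}.

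(b): Put $\Theta:=\tau^{-1}(0)$ and $\theta\omega:=\omega\cdot\ell$, so that $Y\cong\hat\Theta$. The linear flow identifies the unstable bundle of a hyperbolic linear system over $Y$ with the bundle $\hat E$ of its time-$\ell$ map. Let $A_\lambda$ be the time-$\ell$ map of $B_\lambda$. By Lemma~\ref{lemroom}(b) and Thm.~\ref{thmmain}(b), there is a smooth perturbation $f$ of $A\oplus0$ on $\R^{2d}$ which is linear at the ends and has an isolated set. By construction its nonlinear part has bounded support.

During the time interval $(0,\ell)$ following $\omega\in\Theta$, let the four vector fields
$$
	(0,z\ln\eps),\qquad(0,f(\omega,x,\lambda)),\qquad(x\ln\eps,0),\qquad\tfrac\pi2(z,-x)
$$
act successively on $(x,z)\in\R^{4d}$, each multiplied by a bump function of time with integral $1$. This defines an equation over $Y$ with time-$\ell$ map
$$
	(x,z)\mapsto(f(\omega,x,\lambda)+\eps z,-\eps x).
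$$
For $\eps=0$ this map has an isolated set, and at the ends it is linear and hyperbolic with bundles $U_a,U_b$. By Lemma~\ref{lemgap}(b) and the roughness of EDs, the same holds for small $\eps>0$, up to isomorphism of the bundles.

Now adjoin $\dot w=-w$ in $\R^{4d}$ and use Lemma~\ref{lempath} to join the two ends to $B_c\oplus(-I_{7d})$. No nontrivial bounded solutions are added, so the time-$\ell$ map of the resulting family still has an isolated set. Reparametrize the family by $\Lambda$ and install the linear part $B_\lambda\oplus(-I_{7d})$ near $0$ as in \eqref{cut}. The vector field is globally Lipschitz and changes by $O(\eta)$. By Gronwall's inequality so does its time-$\ell$ map, which therefore has no global bifurcation for small $\eta$. A branch of the differential equation restricts to a branch of this map with comparable amplitude, and the claim follows.
\end{proof}

\section{Outlook}
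Two restrictions remain in the converse statements. We have not classified the linear families in $\R^d$ that violate $(R)$. There the position of the unstable bundle in the state space may provide further invariants. Nor do we know whether Thm.~\ref{thmode}(b) holds for flows without a circle factor.

The proof of Prop.~\ref{propslow} solves the equation forward in time. For lattice equations on $\Z^n$ or elliptic equations on $\R^n$ this is impossible, although slowly varying parameters and gap labels still make sense. It would be interesting to find the counterpart of Thm.~\ref{thmmain} in that setting.

\appendix
\section{Sphere bundles}
Let $E,F$ be vector bundles over the same compact metric space. The first lemma is the Pontryagin--Thom construction.
\begin{lem}[collapse]\label{lemcollapse}
Let $g:E\to F$ be continuous and fibre preserving. Let $Z$ be a compact, relatively open subset of $g^{-1}(0)$ containing the zero section. Then there is a bipointed $G:E^+\to F^+$ with $G^{-1}(0)=Z$ and $G=g$ near $Z$. On fibres of equal dimension, all such maps have the same degree.
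\end{lem}
\begin{proof}
Choose a relatively compact open $O\supseteq Z$ with $\overline O\cap g^{-1}(0)=Z$. Choose a continuous $\gamma:E\to[0,1]$ which is positive exactly on $O$ and equals $1$ near $Z$. Put $G:=g/\gamma$ on $O$ and $G:=\infty$ elsewhere. This map is continuous because $g\neq0$ on $\partial O$. The last claim is the excision property of the Brouwer degree. In rank $0$ there is only one bipointed map.
\end{proof}

\begin{lem}[homotopy inverses]\label{lemdold}
If $E,F$ have equal ranks and a bipointed $G:E^+\to F^+$ has degree $\pm1$ on every fibre, then there is a bipointed $G':F^+\to E^+$ such that $G'G$ and $GG'$ are bipointed homotopic to the identities.
\end{lem}
\begin{proof}
In trivializations near a given base point, $G$ is uniformly close to a constant family of homotopy equivalences of a sphere, and hence homotopic to it. So $G$ is a fibre homotopy equivalence over each set of a finite open cover. By Dold's theorem \cite[Thm.~3.3]{Do}, it is then a fibre homotopy equivalence globally. The inclusions of the two sections $0,\infty$ into $E^+$ and $F^+$ are fibrewise cofibrations. A fibre homotopy equivalence that commutes with two such inclusions is a fibre homotopy equivalence under them \cite[Part~I, \S4]{CJ}.
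\end{proof}

\begin{thebibliography}{99}
\bibitem{Al} J.C. Alexander, \emph{Bifurcation of zeroes of parametrized functions}, J. Funct. Anal. 29 (1978), 37--53.
\bibitem{APR} V. Anagnostopoulou, C. P\"otzsche, M. Rasmussen, \emph{Nonautonomous Bifurcation Theory: Concepts and Tools}, Springer, 2023.
\bibitem{AJ} A. Avila, S. Jitomirskaya, \emph{Almost localization and almost reducibility}, J. Eur. Math. Soc. 12 (2010), 93--131.
\bibitem{Ba} T. Bartsch, \emph{The Conley index over a space}, Math. Z. 209 (1992), 167--177.
\bibitem{CL} S.-N. Chow, H. Leiva, \emph{Existence and roughness of the exponential dichotomy for skew-product semiflow in Banach spaces}, J. Differential Equations 120 (1995), 429--477.
\bibitem{CJ} M. Crabb, I. James, \emph{Fibrewise Homotopy Theory}, Springer, 1998.
\bibitem{DF} D. Damanik, J. Fillman, \emph{Gap labelling for discrete one-dimensional ergodic Schr\"odinger operators}, arXiv:2203.03696.
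\bibitem{Do} A. Dold, \emph{Partitions of unity in the theory of fibrations}, Ann. of Math. 78 (1963), 223--255.
\bibitem{FP} P.M. Fitzpatrick, J. Pejsachowicz, \emph{Parity and generalized multiplicity}, Trans. Amer. Math. Soc. 326 (1991), 281--305.
\bibitem{Fl} A. Floer, \emph{A refinement of the Conley index and an application to the stability of hyperbolic invariant sets}, Ergodic Theory Dynam. Systems 7 (1987), 93--103.
\bibitem{FR} J. Franks, D. Richeson, \emph{Shift equivalence and the Conley index}, Trans. Amer. Math. Soc. 352 (2000), 3305--3322.
\bibitem{Iz} J. Ize, \emph{Necessary and sufficient conditions for multiparameter bifurcation}, Rocky Mountain J. Math. 18 (1988), 305--337.
\bibitem{Ja} A. J\"anig, \emph{Equilibrium-like solutions of asymptotically autonomous differential equations}, arXiv:1712.08096.
\bibitem{Jo} R. Johnson, \emph{Exponential dichotomy, rotation number, and linear differential operators with bounded coefficients}, J. Differential Equations 61 (1986), 54--78.
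\bibitem{LW26} C. Li, J. Wang, \emph{Dynamic bifurcation of nonautonomous evolution equations: invariant manifold methods}, arXiv:2609.08107.
\bibitem{LW18} D. Li, Z.-Q. Wang, \emph{Local and global dynamic bifurcations of nonlinear evolution equations}, arXiv:1612.08128.
\bibitem{LPS} I.P. Longo, C. P\"otzsche, R. Skiba, \emph{Global bifurcation of homoclinic solutions}, arXiv:2409.03851.
\bibitem{MM} I. Madsen, R.J. Milgram, \emph{The Classifying Spaces for Surgery and Cobordism of Manifolds}, Princeton University Press, 1979.
\bibitem{MRS} M. Mrozek, J. Reineck, R. Srzednicki, \emph{The Conley index over a base}, Trans. Amer. Math. Soc. 352 (2000), 4171--4194.
\bibitem{PeS} J. Pejsachowicz, R. Skiba, \emph{Global bifurcation of homoclinic trajectories of discrete dynamical systems}, arXiv:1209.0809.
\bibitem{PS18} C. P\"otzsche, R. Skiba, \emph{Global continuation of homoclinic solutions}, Z. Anal. Anwend. 37 (2018), 159--187.
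\bibitem{PS25} C. P\"otzsche, R. Skiba, \emph{Evans function, parity and nonautonomous bifurcations}, arXiv:2503.07221.
\bibitem{Pr} M. Prizzi, \emph{Averaging, Conley index continuation and recurrent dynamics in almost-periodic parabolic equations}, J. Differential Equations 210 (2005), 429--451.
\bibitem{Ra} P.H. Rabinowitz, \emph{Some global results for nonlinear eigenvalue problems}, J. Funct. Anal. 7 (1971), 487--513.
\bibitem{Re} J. Reineck, \emph{Connecting orbits in one-parameter families of flows}, Ergodic Theory Dynam. Systems 8$^*$ (1988), 359--374.
\bibitem{SS} R.J. Sacker, G.R. Sell, \emph{A spectral theory for linear differential systems}, J. Differential Equations 27 (1978), 320--358.
\bibitem{SW} R. Skiba, N. Waterstraat, \emph{The index bundle and multiparameter bifurcation for discrete dynamical systems}, arXiv:1612.05837.
\bibitem{Wa92} J.R. Ward, \emph{A topological method for bounded solutions of nonautonomous ordinary differential equations}, Trans. Amer. Math. Soc. 333 (1992), 709--720.
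\bibitem{Wa93} J.R. Ward, \emph{Global continuation for bounded solutions of ordinary differential equations}, Topol. Methods Nonlinear Anal. 2 (1993), 75--90.
\bibitem{Wa96} J.R. Ward, \emph{Bifurcating continua in infinite dimensional dynamical systems and applications to differential equations}, J. Differential Equations 125 (1996), 117--132.
\bibitem{Wi} R.F. Williams, \emph{Classification of subshifts of finite type}, Ann. of Math. 98 (1973), 120--153.
\bibitem{ZL} L. Zhou, D. Li, \emph{Global dynamic bifurcation of local semiflows and nonlinear evolution equations}, J. Differential Equations 300 (2021), 625--659.
\end{thebibliography}

\end{document}
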